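\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\CH}{\mathcal{C}_H}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}

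\title{Exact minimax risk for branching ratios under arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the branching ratio $\rho$ of a stationary Hawkes process from a record of length $T$. The kernel is completely monotone and its mass at relaxation rates below $r$ is at most $H(r)$. Herrera-Mar\'in (2026) gave a minimax lower bound for this problem and matched its order for $H(r)=r^\gamma$, $\gamma<1$. We determine the minimax risk up to a factor $1+o(1)$ for every envelope $H$, with no regularity condition and without keeping $\rho$ away from one. It equals the risk of estimating the integral of the kernel in Gaussian white noise, and its order is given by the Laplace transform of $H$. Regular variation of any index $\gamma\ge0$ leads to a constant depending only on $\gamma$. For very light envelopes the earlier lower bound is not sharp, and a spectral gap $r_0$ leaves a risk asymptotic to $\pi^{-1}\sqrt{2\log T/(r_0T)}$. An explicit estimator attains the minimax order up to criticality. For $\rho$ bounded away from one we also obtain the sharp adaptive rate in expected loss over power-law envelopes.
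\end{abstract}

\section{Introduction}\label{sec:intro}

A linear Hawkes process \citep{Hawkes1971,HawkesOakes1974} is a point process $N$ with conditional intensity
\begin{equation}\label{eq:hawkes}
\lambda(t)=\mu+\int_{(-\infty,t)}\phi(t-s)\,N(\dd s).
\end{equation}
Its \emph{branching ratio} $\rho=\int_0^\infty\phi$ is the expected number of direct offspring of an event, and $\rho=1$ is the boundary of stationarity. Offspring born after a long delay look like immigrants, so the tail of $\phi$ limits the accuracy with which $\rho$ can be estimated.

\citet{HM2026a} quantified this limit for completely monotone kernels,
\begin{equation}\label{eq:bernstein}
\phi(t)=\phi_\nu(t)=\int_{(0,\infty)}re^{-rt}\,\nu(\dd r),
\end{equation}
under an envelope condition $\nu((0,r])\le H(r)$ and a bound $\rho\le\rho_{\max}<1$. Theorem~3.1 of that paper bounds the minimax risk from below by a multiple of $H(r_T)$, where $Tr_TH(r_T)^2\asymp1$. It assumes that $H(r_T)^2\log T\to0$ and that the class contains a measure comparable to the envelope. An upper bound of the same order is proved there when $H(r)$ is a multiple of $r^\gamma$ with $0<\gamma<1$.

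\parhead{Main result.} Theorem~\ref{thm:main} gives the exact asymptotics of the minimax risk for every envelope, without these assumptions and without $\rho_{\max}$. The risk is asymptotic to that of estimating $\int\phi$ from $\phi$ observed in white noise of level $T^{-1/2}$. Up to absolute constants it equals $\sqrt{W_T/T}$, where $W_T$ solves
\[
\int_0^\infty We^{-rW}H(r)\,\dd r=\sqrt{W/T}.
\]
For regularly varying $H$ of any index $\gamma\ge0$ the risk is asymptotic to $K_\gamma H(r_T)$ (Corollary~\ref{cor:rv}). In general $H(r_T)$ is not the right order: for $H(r)=\exp(-r^{-\beta})$ it is too small by a factor $\sqrt{\log T}$ (Corollary~\ref{cor:light}). Theorem~\ref{thm:explicit} gives an explicit rate-optimal estimator, and Theorem~\ref{thm:adapt} settles the question of the adaptive rate in expected loss raised in \citet[Section~7]{HM2026a}.

The proof of Theorem~\ref{thm:main} has three ingredients.
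\begin{itemize}
\item A Blaschke product, with zeros at weighted Fekete points, splits the Gaussian problem into a part on which the envelope imposes no effective constraint and a compact part. This reduces it to finite dimension for arbitrary $H$ (Proposition~\ref{prop:reduction}).
\item The least favourable kernels have vanishing mass. The Hawkes experiment is locally asymptotically normal along them, and the unobserved past is negligible without any burn-in.
\item The covariance density of $N$ is completely monotone and its relaxation measure inherits the envelope (Lemma~\ref{lem:spectral}). Gaussian estimators can therefore be applied to empirical covariances.
\end{itemize}

\parhead{Relation to the literature.} The model, the exchange of slow excitation for immigration and the use of cluster cumulants to control dispersion statistics are taken from \citet{HM2026a}. Estimating $\rho$ from the mean and the integrated covariance goes back to \citet{HardimanBouchaud2014}; see also \citet{Achab2018}. \citet{DuvergerRousseau2026} prove local asymptotic normality and root-$T$ efficiency for kernels with known bounded support. \citet{HM2026b} studies the relative error in $1-\rho$ for a known kernel shape in the nearly unstable regime. Spectral estimation for point processes is treated by \citet{Mastrilli2025} and \citet{Tang2026}. We know of no earlier exact minimax asymptotics for the branching ratio under a tail envelope.

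The Gaussian benchmark and its scaling belong to the theory of linear functionals in white noise \citep{DonohoLiu1991,DonohoLow1992}. The rate $\sqrt{\log T/T}$ is familiar from analytic function classes \citep{GolubevLevit1996}. Blaschke products are classical extremal functions in optimal recovery \citep{FisherMicchelli1980}, and weighted Fekete points come from potential theory \citep{SaffTotik1997}. Our adaptive estimator is a one-sided form of the method of \citet{Lepski1990}.

\parhead{Organisation.} Section~\ref{sec:setting} defines the classes and the two risks. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} describes what remains open.

\section{Setting}\label{sec:setting}

\subsection{The process and its cumulants}

We use~\eqref{eq:bernstein} and the notation $\rho(\nu)=\nu((0,\infty))$ also for signed measures. A hat on a function denotes its Laplace transform, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(0,\infty)$, and $\Delta_r$ is the unit mass at $r$. Thus
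\begin{equation}\label{eq:pairing}
\langle k,\phi_\nu\rangle=\int r\,\widehat k(r)\,\nu(\dd r).
\end{equation}

Let $N$ be stationary with parameters $(\mu,\nu)$, where $\nu\ge0$ and $\rho=\rho(\nu)<1$. Put
\[
\eps=1-\rho,\qquad \lb=\mu/\eps,\qquad f_0=\lb/\eps^2,\qquad \tau(W)=\int_W^\infty\phi,\qquad \widetilde N(\dd t)=N(\dd t)-\lb\,\dd t .
\]
The following facts are standard \citep{HawkesOakes1974,DaleyVereJones2003}. The spectral density is $f(\omega)=\lb/|1-\widehat\phi(\ii\omega)|^2\le f_0$, so that $\Var\int\psi\,\dd N\le f_0\int\psi^2$. With $\Psi=\sum_{n\ge1}\phi^{*n}$, the reduced covariance measure is $\lb\Delta_0+c(|u|)\dd u$, where
\begin{equation}\label{eq:cov}
c(u)=\lb\Big(\Psi(u)+\int_0^\infty\Psi(u+t)\Psi(t)\,\dd t\Big).
\end{equation}
This measure is $f_0$ times the law of $S-S'$, where $S$ and $S'$ are independent with law $\eps(\Delta_0+\Psi(u)\dd u)$.

The process is a Poisson superposition of clusters whose size $n$ has the Borel law. Hence its cumulant measure of order $j$ acts on a function $\Theta$ as
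\begin{equation}\label{eq:cummeasure}
\mm_j\,\E\int_\R\Theta(t+\xi_1,\dots,t+\xi_j)\,\dd t,\qquad \mm_j=\mu\,\E n^j ,
\end{equation}
where the $\xi_i$ are points drawn uniformly from a suitably size-biased cluster. We have $\mm_2=f_0$ and $\mm_4=\mu(1+8\rho+6\rho^2)\eps^{-7}$. If $\mu$ is bounded and $\rho$ is bounded away from one, then $\mm_j\le j!\,C^j$.

\subsection{Envelopes}

For a non-decreasing function $h\ge0$ on $(0,\infty)$, let $\M_h$ be the set of finite measures $\nu\ge0$ with $\int r\,\nu(\dd r)<\infty$ and $\nu((0,r])\le h(r)$ for all $r$.

\begin{definition}\label{def:class}
An \emph{envelope} is a non-decreasing right-continuous function $H:(0,\infty)\to[0,1]$ with $H(0+)=0$ and $H\not\equiv0$. Fix $0<\mu_-<\mu_+<\infty$ and $A\in(0,\infty]$. The class $\CH$ consists of the pairs $(\mu,\nu)$ with $\mu\in[\mu_-,\mu_+]$, $\nu\in\M_H$, $\rho(\nu)<1$ and $\phi_\nu(0)\le A$.
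\end{definition}

The classes of \citet{HM2026a} are obtained by absorbing the constant $c_+$ into $H$, capping $H$ at $\rho_{\max}$ and setting $H=\rho_{\max}$ on $[r_\star,\infty)$. The condition $\mu_-<\mu_+$ cannot be dropped, since $\rho=1-\mu/\lb$ is a function of the mean when $\mu$ is known.

Integration by parts shows that every $\nu\in\M_H$ satisfies
\[
\tau(W)\le\Lambda(W):=\int_0^\infty We^{-rW}H(r)\,\dd r .
\]
The function $\Lambda$ is positive and continuous, and it decreases to zero. Define $W_T$ and $\delta_T$ by
\begin{equation}\label{eq:delta}
\delta_T=\Lambda(W_T)=\sqrt{W_T/T}.
\end{equation}
Then $W_T\to\infty$ and $\delta_T\to0$.

\subsection{Observation schemes and risks}

The first risk refers to estimators based on the restriction of the stationary process to $[0,T]$:
\[
\mathcal R_T(\CH)=\inf_{\hat\rho}\sup_{(\mu,\nu)\in\CH}\E|\hat\rho-\rho(\nu)| .
\]
The second refers to the Gaussian model
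\begin{equation}\label{eq:gauss}
Y(k)=\langle k,\phi_\nu\rangle+T^{-1/2}\mathbb W(k),\qquad k\in L^2,
\end{equation}
where $\mathbb W$ is standard white noise. We write $\G_T(h)=\inf_{\hat\rho}\sup_{\nu\in\M_h}\E|\hat\rho(Y)-\rho(\nu)|$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For every envelope $H$,
\begin{equation}\label{eq:main}
\lim_{T\to\infty}\frac{\mathcal R_T(\CH)}{\G_T(H)}=1 .
\end{equation}
Moreover, $\frac1{11}\delta_T\le\G_T(H)\le\frac9{10}\delta_T$ for all $T>0$.
\end{theorem}

In particular, the asymptotic risk does not depend on $\mu_-$, $\mu_+$ or $A$.

\begin{corollary}[Regularly varying envelopes]\label{cor:rv}
Let $H$ be regularly varying at zero with index $\gamma\ge0$, and let $Tr_TH(r_T)^2\to1$. Then
\[
\mathcal R_T(\CH)\sim K_\gamma H(r_T),\qquad K_\gamma=\G_1(r\mapsto r^\gamma).
\]
We have $K_0=\frac12$ and $\frac1{11}\le K_\gamma/\Gamma(1+\gamma)^{1/(2\gamma+1)}\le\frac9{10}$. If $H(r)\sim c_+r^\gamma$ with $\gamma>0$, then
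\[
\mathcal R_T(\CH)\sim K_\gamma\,c_+^{1/(2\gamma+1)}\,T^{-\gamma/(2\gamma+1)} .
\]
\end{corollary}

\begin{corollary}[Light envelopes]\label{cor:light}
\begin{enumerate}
\item[(a)] If $H(r)=\exp(-r^{-\beta})$ near zero, with $\beta>0$, then $\mathcal R_T(\CH)\asymp T^{-1/2}(\log T)^{(\beta+1)/(2\beta)}$.
\item[(b)] If $r_0=\inf\{r:H(r)>0\}>0$, then $\displaystyle\mathcal R_T(\CH)\sim\frac1\pi\sqrt{\frac{2\log T}{r_0T}}$.
\end{enumerate}
\end{corollary}

In case (a) the bound $H(r_T)$ is only of order $T^{-1/2}(\log T)^{1/(2\beta)}$. Case (b) shows that even a known exponential decay of the kernel does not restore the root-$T$ rate.

\parhead{An explicit estimator up to criticality.} Let $\hat\lambda=N((0,T])/T$ and $\widehat N(\dd t)=N(\dd t)-\hat\lambda\,\dd t$. For a bounded integrable $k$ and $w>0$ put
\[
\widehat Q_w(k)=\frac1T\iint_{0<s<t\le T}k\Big(\frac{t-s}w\Big)\widehat N(\dd s)\widehat N(\dd t),\qquad \widehat V_w=\hat\lambda+2\widehat Q_w(\mathbf 1_{(0,1]}).
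\]
Given $W\ge1$, let $\hat w$ be the smallest element of $\{1,2,4,\dots\}$ that is at least $12W\hat\lambda/\mu_-$. With the convention $x/0=\infty$, set
\[
\tilde\rho_W=1-\min\Big\{1,\ 2\mu_+/\hat\lambda,\ \big(\hat\lambda/\max(\widehat V_{\hat w},0)\big)^{1/2}\Big\}.
\]

\begin{theorem}\label{thm:explicit}
There is a constant $C$, depending only on $\mu_-$ and $\mu_+$, such that for all $\mu\in[\mu_-,\mu_+]$, all $\nu$ with $\rho<1$ and all $W,T\ge1$,
\[
\Big(\E\,\mathrm{dist}\big(\rho-\tilde\rho_W,\ [0,\tau(W)+4\tau(W)^2]\big)^2\Big)^{1/2}\le C\Big(\sqrt{\frac{(1-\rho)W}T}+\frac1T\Big).
\]
\end{theorem}

Once $W_T\ge1$, the estimator $\tilde\rho_{W_T}$ therefore has root mean square error at most $C'\delta_T$ on $\CH$. The interval $\tilde\rho_{W_T}\pm C'\delta_T/\sqrt\alpha$ then has coverage at least $1-\alpha$ on $\CH$. Its length avoids the diverging factor in \citet[Corollary~3.11]{HM2026a}.

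\parhead{Adaptation to unknown memory.} Fix $\rho_+\in(0,1)$. Let $\sigma_w=\sqrt{w\log(ew)/T}$ and
\[
\widehat V=\max\big\{\widehat V_w-C_0\sigma_w:\ w\in\{1,2,4,\dots\},\ \sigma_w\le1\big\},\qquad \hat\rho_{\rm ad}=1-\sqrt{\hat\lambda/\widehat V},
\]
where in the last formula $\hat\lambda$ and $\widehat V$ are first projected onto $[\mu_-,\mu_+(1-\rho_+)^{-3}]$.

\begin{theorem}\label{thm:adapt}
\begin{enumerate}
\item[(a)] There are constants $C_0$ and $C$, depending only on $\mu_\pm$ and $\rho_+$, such that for $\mu\in[\mu_-,\mu_+]$, $\rho\le\rho_+$ and $T\ge1$,
\[
\E|\hat\rho_{\rm ad}-\rho|\le C\inf_{W\ge1}\big\{\tau(W)+\sigma_W\big\}.
\]
\item[(b)] Let $H(r)\sim c_+r^\gamma$ with $\gamma>0$, and let $b>\gamma/(2\gamma+1)$. Suppose that an estimator has risk $O(T^{-b})$ at one Poisson process with rate in $(\mu_-,\mu_+)$. Then its maximal risk on $\CH$ is at least a constant times $(\log T/T)^{\gamma/(2\gamma+1)}$ for large $T$.
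\end{enumerate}
\end{theorem}

By (a), one estimator has risk $O((\log T/T)^{\gamma/(2\gamma+1)})$ on every power-law class with $\sup H\le\rho_+$. Poisson processes belong to all classes. So by (b), an estimator that achieves this rate for one exponent cannot improve on it for any smaller exponent.

\section{Proofs}\label{sec:proofs}

We write $\Phi$ for the standard normal distribution function and $\|X\|_p$ for the $L^p$ norm of a random variable or a function.

\subsection{The order of the Gaussian risk}\label{sec:order}

Rescaling time by $W$ and mass by $\delta$ in~\eqref{eq:gauss} gives
\begin{equation}\label{eq:scaling}
\G_T(H)=\delta\,\G_1\big(H(\cdot/W)/\delta\big)\qquad\text{whenever }\delta^2=W/T .
\end{equation}
Unless stated otherwise, $W=W_T$, $\delta=\delta_T$ and $h(s)=H(s/W)/\delta$, and the Gaussian model has unit noise. By~\eqref{eq:delta} and monotonicity,
\begin{equation}\label{eq:h}
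\int_0^\infty e^{-s}h(s)\,\dd s=1,\qquad h(s)\le\min(e^s,1/\delta).
\end{equation}

The error of the estimator $Y(\mathbf 1_{(0,1]})+\frac12$ is normal with variance one and mean in $[-\frac12,\frac12]$. Its risk is therefore below $0.9$.

For the lower bound we use Le Cam's inequality
\begin{equation}\label{eq:lecam}
\G_1(h)\ge|\rho(\nu)-\rho(\nu')|\,\Phi\big(-\tfrac12\|\phi_\nu-\phi_{\nu'}\|\big),\qquad \nu,\nu'\in\M_h .
\end{equation}
By~\eqref{eq:h} there is $s_0>0$ with $h(s_0)\ge\frac12e^{s_0/2}$. Let $n=1+\lfloor s_0/6\rfloor$ and $r_l=s_0(n+l-1)/n$ for $1\le l\le n$. Let $p_j$ be the density of a sum of independent exponential variables with rates $r_1,\dots,r_j$, and let $\psi=n^{-1}\sum_{j\le n}p_j$.

The number $p_j(t)/r_j$ is the probability that a pure birth process is in state $j$ at time $t$, so $\sum_jp_j\le2s_0$. Since $\int\psi=1$, we get $\|\psi\|^2\le2s_0/n\le12$. By partial fractions, $p_j$ is the kernel of the signed measure $\sum_{i\le j}\Delta_{r_i}\prod_{l\le j,\,l\ne i}r_l/(r_l-r_i)$, whose total variation is at most $(4n)^{j-1}/(j-1)!$. Hence $\psi=\phi_\alpha$ for a signed measure $\alpha$ on $[s_0,2s_0]$. Its total variation is $1$ if $n=1$ and at most $4^{n-1}e^n/n$ otherwise, so it is at most $e^{3(n-1)}\le e^{s_0/2}$.

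The positive and negative parts of $\alpha/2$ therefore lie in $\M_h$. Now~\eqref{eq:lecam} gives $\G_1(h)\ge\frac12\Phi(-\sqrt3/2)>\frac1{11}$. This proves the second assertion of Theorem~\ref{thm:main}. The argument did not use that $H$ is bounded or that $H(0+)=0$.

\subsection{Reduction to finite dimension}

\begin{proposition}\label{prop:reduction}
Let $0<\eta<1/4$. Every sequence $T\to\infty$ has a subsequence along which the following hold for some number $g\ge0$. The functions $k_l$ and the measures $\nu_i$ depend on $T$, while $d$, $F$, $I$, $\Pi$ and $C$ do not.
\begin{enumerate}
\item[(a)] There are a bounded Lipschitz function $F:\R^d\to\R$ and functions $k_0,\dots,k_d$ such that
\[
\limsup\ \sup_{\nu\in\M_h}\E\big|Y(k_0)+F(Y(k_1),\dots,Y(k_d))-\rho(\nu)\big|\le g+2\sqrt\eta .
\]
The $k_l$ are bounded in $L^1\cap L^\infty$ and converge in $L^2$. The functions $\Xi_0(s)=1-s\widehat k_0(s)$ and $\Xi_l(s)=s\widehat k_l(s)$, $l\ge1$, are locally equicontinuous on $[0,\infty)$ and satisfy $|\Xi_l(s)|\,(h(s)\vee1)\le Ce^{-\eta s/2}$.
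\item[(b)] There are $\nu_0,\dots,\nu_I\in\M_h$ with $\delta\int(1+s)\,\nu_i(\dd s)\to0$ such that $\psi_i=\phi_{\nu_i}-\phi_{\nu_0}$ satisfies $|\widehat\psi_i(\ii\omega)|\le C/(1+|\omega|)$. The Gram matrix $(\langle\psi_i,\psi_j\rangle)$ and the targets $\rho(\nu_i)-\rho(\nu_0)$ converge. In the Gaussian shift experiment with the limiting Gram matrix and targets, some prior $\Pi$ on $\{1,\dots,I\}$ has Bayes risk at least $(g-\eta)/(1+\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the nodes.} Let $M\ge e^2$ be a constant to be fixed below, and put
\[
v(s)=h(s)e^{-\eta s}/M,\qquad q(s)=\min\{1,1/v(s)\}.
\]
Among all finite sets $\{s_j\}\subset(0,\infty)$, including the empty set, choose one that maximises
\[
\prod_jv(s_j)\prod_{i<j}\frac{|s_i-s_j|}{s_i+s_j}.
\]
A maximiser exists. Indeed, points with $v<1$ may be deleted, $v$ is upper semicontinuous, and $\{v\ge1\}$ is a compact subset of $[\log M,\infty)$ by~\eqref{eq:h}. On that set the second product decays exponentially in the square of the number of points. Put
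\[
B(z)=\prod_j\frac{s_j-z}{s_j+z},\qquad B_j(z)=\prod_{i\ne j}\frac{s_i-z}{s_i+z},\qquad a_T=\sum_j\frac2{s_j}=-B'(0).
\]
Adding a point $s$, deleting $s_j$, or exchanging $s_j$ for $s$ cannot increase the product. Together with $|B|\le1$ and $|B_j|\le1$, this gives for $s>0$
\begin{equation}\label{eq:fekete}
|B(s)|\le q(s),\qquad \frac1{|B_j(s_j)|}\le v(s_j),\qquad \frac{|B_j(s)|}{|B_j(s_j)|}\le v(s_j)\,q(s).
\end{equation}
At the smallest node $s_1$ we have $2s_1\sum_{i\ne1}s_i^{-1}\le-\log|B_1(s_1)|\le\log v(s_1)\le s_1$. Hence $a_T\le2$.

Next,
\begin{equation}\label{eq:q}
q(s)\,(h(s)\vee1)\le\min\{e^s,Me^{\eta s}\}\le M^{1-\eta/2}e^{3\eta s/2}.
\end{equation}
If $\nu((0,s])\le h(s)$ for all $s$, then
\begin{equation}\label{eq:logmass}
\int_{(0,x]}\frac{\nu(\dd s)}{h(s)\vee1}\le\int_0^{\nu((0,x])}\frac{\dd y}{y\vee1}\le1+x .
\end{equation}
Consequently, with $C_\eta$ depending only on $\eta$,
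\begin{equation}\label{eq:damped}
\int(1+s)\,q(s)e^{-2\eta s}\,\nu(\dd s)\le C_\eta M^{1-\eta/2}\qquad(\nu\in\M_h).
\end{equation}
Fix $M$ so large that $2C_\eta M^{1-\eta/2}\le M/2$, $4/\sqrt M\le\eta/2$ and $\sup_{s\ge\log M}se^{-\eta s}\le\eta/2$. Since $\sum_j1/s_j\le1$, the last condition gives $\sum_je^{-\eta s_j}\le\eta/2$.

\emph{Step 2: two isometries.} Let $D(z)=B(z)e^{-2\eta z}$. Both $B$ and $D$ are bounded and analytic in the right half-plane, with modulus one on the imaginary axis. Multiplying Laplace transforms by them therefore defines isometries $\mathsf B$ and $\mathsf D$ of $L^2$. By~\eqref{eq:pairing}, $\mathsf B^*\phi_\nu=\phi_{B\nu}$ and $\mathsf D^*\phi_\nu=\phi_{D\nu}$, where $B\nu$ is the measure $B(s)\nu(\dd s)$. The orthogonal complement of the range of $\mathsf B$ is $\mathcal K=\mathrm{span}\{e^{-s_jt}\}$. Thus $\mathsf P=\mathrm{Id}-\mathsf B\mathsf B^*$ is the projection onto $\mathcal K$.

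Define $k_B$ and $k_D$ by $\widehat k_B=(1-B)/z$ and $\widehat k_D=(1-D)/z$. Then $k_B\in\mathcal K$, $\int k_B=a_T$ and, for signed $\nu$,
\begin{equation}\label{eq:split}
\rho(\nu)=\langle k_B,\phi_\nu\rangle+\rho(B\nu)=\langle k_D,\phi_\nu\rangle+\rho(D\nu).
\end{equation}
Taking $\phi_\nu=k_B$, so that $\nu$ is carried by the nodes, gives $\|k_B\|^2=a_T$. Since $k_D=k_B+\mathsf B\mathbf 1_{(0,2\eta]}$, the function $k_D$ is orthogonal to the range of $\mathsf D$ and $\|k_D\|^2=a_T+2\eta$.

We have $D(\ii\omega)=e^{-\ii\vartheta(\omega)}$ with $\vartheta(\omega)=2\eta\omega+2\sum_j\arctan(\omega/s_j)$, and $|\vartheta'|,|\vartheta''|\le3$. So $\widehat k_D(\ii\omega)$ and its derivative are $O(1/(1+|\omega|))$, uniformly in $T$. It follows that the $k_D$ are relatively compact in $L^2$. It also follows that $\|(1+t)k_D\|\le C$, so they are bounded in $L^1$.

\emph{Step 3: the limit problem.} Let
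\[
\Sigma_T=\{(\phi_{D\nu},\rho(D\nu)):\nu\in\M_h\}\subset L^2\times\R .
\]
The curve $s\mapsto(\phi_{\Delta_s},1)/(1+s)$ extends continuously to $[0,\infty]$. By~\eqref{eq:fekete} and~\eqref{eq:damped}, all $\Sigma_T$ lie in a fixed multiple of its closed absolutely convex hull, which is compact. Pass to a subsequence along which $a_T\to a$, $k_D$ converges in $L^2$, and $\Sigma_T$ converges in Hausdorff distance to a compact set $\Sigma$.

Let $Y_\varphi$ be white noise with drift $\varphi$, and let $Z$ be an independent standard normal variable. Let $\mathcal F$ be the space of statistics $F(Y(e_1),\dots,Y(e_d))$ with $d<\infty$, $e_l\in C_c^\infty(0,\infty)$ and $F$ bounded and Lipschitz. Define
\begin{equation}\label{eq:g}
g=\inf_{F\in\mathcal F}\ \max_{(\varphi,\theta)\in\Sigma}\E\big|\sqrt a\,Z+F(Y_\varphi)-\theta\big| .
\end{equation}
This risk is convex in $F$ and continuous on $\Sigma$. By the minimax theorem of \citet{Fan1953}, there is a prior $\Pi_\Sigma$ on $\Sigma$ under which every $F\in\mathcal F$ has average risk at least $g$. The same holds for every measurable function of $Y$, because $\mathcal F$ is dense in $L^1$ of the marginal law of $Y$.

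\emph{Step 4: proof of (a).} Choose $F$ and $e_1,\dots,e_d$ within $\eta/2$ of the infimum in~\eqref{eq:g}, and put $k_l=\mathsf De_l$ for $l\ge1$. The vector $(Y(k_l))_{l\ge1}$ has the law of $(Y_\varphi(e_l))_{l\ge1}$ with $\varphi=\phi_{D\nu}$. It is independent of $Y(k_D)$, which by~\eqref{eq:split} is normal with mean $\rho(\nu)-\rho(D\nu)$ and variance $a_T+2\eta$. So $Y(k_D)+F(Y(k_1),\dots,Y(k_d))$ has maximal risk at most $g+\eta/2+\sqrt{2\eta}+o(1)$.

To obtain a bounded function we replace $k_D$ by $k_0=k_D+\mathsf De_0$, where $e_0(t)=e^{-t/\zeta}$. This changes the risk by $O(\|e_0\|)$. For a small fixed $\zeta>0$ the total is at most $g+2\sqrt\eta+o(1)$. Comparing Laplace transforms gives
\[
k_0=e_0+\zeta^{-1}e_0*k_D,\qquad k_l=e_l-e_l'*k_D,\qquad \Xi_0(s)=\frac{D(s)}{1+\zeta s},\qquad \Xi_l(s)=D(s)\,s\,\widehat e_l(s).
\]
The stated properties of the $k_l$ follow from Step~2. Those of the $\Xi_l$ follow from~\eqref{eq:fekete}, \eqref{eq:q} and $|D'|\le3$ on $[0,\infty)$.

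\emph{Step 5: proof of (b).} Suppose that $a>0$. If $a=0$, take $u=0$ and omit the terms containing $u$ in what follows. Let $u$ be uniform on $[-M/2,M/2]$ and independent of $(\varphi,\theta)\sim\Pi_\Sigma$. Consider estimating $\sqrt a\,u+\theta$ from $U=u+Z$ and $Y_\varphi$.

The law of $(U,Z)$ is within total variation $1/M$ of that of $(u,Z)$, hence within $2/M$ of the product of its marginals. So there is a standard normal $Z'$, independent of $(U,Y_\varphi,\theta)$, with $\PP(Z\ne Z')\le2/M$. By Cauchy--Schwarz, $\sqrt a\,\E|Z-Z'|\le4/\sqrt M\le\eta/2$. The error of an estimator $\hat\theta$ is $(\hat\theta-\sqrt a\,U)+\sqrt a\,Z-\theta$. Replacing $Z$ by $Z'$ and conditioning on $U$, Step~3 shows that the Bayes risk is at least $g-\eta/2$.

The prior has compact support, and the total variation between two Gaussian shifts is at most the distance between their drifts. We can therefore replace it by a prior $\Pi$ on finitely many points $(u_i,\varphi_i,\theta_i)$, with $|u_i|\le M/2$, $(\varphi_i,\theta_i)\in\Sigma$ and Bayes risk at least $g-\eta$.

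It remains to realise these points in $\M_h$. Choose $\nu_i'\in\M_h$ with $(\phi_{D\nu_i'},\rho(D\nu_i'))\to(\varphi_i,\theta_i)$, and put $\nu_i''=e^{-2\eta s}\nu_i'$. Let $\alpha_i$ be the signed measure on the nodes with
\[
\phi_{\alpha_i}=u_ik_B/\sqrt{a_T}-\mathsf P\phi_{\nu_i''}.
\]
Define $\ell_j\in\mathcal K$ by $\widehat\ell_j(z)=2B_j(z)/\{(s_j+z)B_j(s_j)\}$. Then $\alpha_i(\{s_j\})=\langle\ell_j,\phi_{\alpha_i}\rangle$ by~\eqref{eq:pairing}. By~\eqref{eq:fekete}, $\|\ell_j\|\le\sqrt{2/s_j}\,v(s_j)\le v(s_j)$ and $|s\widehat\ell_j(s)|\le2v(s_j)q(s)$. Hence~\eqref{eq:damped} gives
\[
|\alpha_i(\{s_j\})|\le\big(M/2+2C_\eta M^{1-\eta/2}\big)v(s_j)\le h(s_j)e^{-\eta s_j}.
\]
Let $\nu_*=\sum_jh(s_j)e^{-\eta s_j}\Delta_{s_j}$. Then $0\le\nu_*+\alpha_i\le2\nu_*$ and $2\nu_*((0,s])\le\eta h(s)$. The measures
\[
\nu_0=\frac{\nu_*}{1+\eta},\qquad \nu_i=\frac{\nu_i''+\alpha_i+\nu_*}{1+\eta}
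\]
therefore lie in $\M_h$. They satisfy $\delta\int(1+s)\nu_i(\dd s)\to0$, because $\delta h(s)\le\min(1,\delta e^s)$ and $\sum_j1/s_j\le1$. By construction and~\eqref{eq:split},
\[
(1+\eta)\psi_i=\frac{u_ik_B}{\sqrt{a_T}}+\mathsf B\phi_{D\nu_i'},\qquad (1+\eta)\big(\rho(\nu_i)-\rho(\nu_0)\big)=\sqrt{a_T}\,u_i+\rho(D\nu_i').
\]
The bound on $\widehat\psi_i$ follows from $|\widehat k_B(\ii\omega)|\le\min(2,2/|\omega|)$ and~\eqref{eq:damped}. The two terms of $\psi_i$ lie in orthogonal subspaces. The limit experiment is thus the finite one constructed above, with drifts and targets divided by $1+\eta$. This amounts to increasing the noise and dividing the loss by $1+\eta$, so its Bayes risk is at least $(g-\eta)/(1+\eta)$.
\end{proof}

\subsection{The lower bound and the unobserved past}\label{sec:lower}

We show that along the subsequence of Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:lower}
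\liminf\G_T(H)/\delta\ \ge\ \frac{g-\eta}{1+\eta},\qquad \liminf\mathcal R_T(\CH)/\delta\ \ge\ \frac{g-\eta}{1+\eta}.
\end{equation}
In a finite experiment with likelihood ratios $L_i$ and targets $\theta_i$, the Bayes risk is $\E_0\min_x\sum_i\Pi_iL_i|x-\theta_i|$. By Fatou's lemma it is lower semicontinuous under convergence in law of $(L_i,\theta_i)$. This gives the first bound.

For the second, fix $\lb\in(\mu_-,\mu_+)$. Let $P_i$ be the stationary Hawkes law with kernel $\phi_i(t)=(\delta/W)\phi_{\nu_i}(t/W)$, branching ratio $\rho_i=\delta\rho(\nu_i)$ and baseline $\mu_i=\lb(1-\rho_i)$. By Proposition~\ref{prop:reduction}(b), $\rho_i\to0$ and $\phi_i(0)\to0$. These laws therefore belong to $\CH$ for large $T$. Their intensities are
\[
\lambda_i(t)=\lb+\int_{(-\infty,t)}\phi_i(t-s)\,\widetilde N(\dd s).
\]

\emph{The past.} Let $P_i'$ follow $P_0$ up to time $0$ and have intensity $\lambda_i$ afterwards. Let $P_i''$ be the law on $(0,T]$ with intensity $\lb+\int_{(0,t)}\phi_i(t-s)\widetilde N(\dd s)\ge\mu_i$. By the likelihood formula of \citet{Jacod1975}, the divergence between laws with intensities $x(t)$ and $y(t)$ is $\E\int(x\log(x/y)-x+y)\dd t\le\E\int(x-y)^2/y\,\dd t$. Under both $P_i$ and $P_i'$, the past is that of a stationary process with mean $\lb$ and bounded spectral density. The divergence of either law, restricted to $(0,T]$, from $P_i''$ is therefore at most
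\[
\frac1{\mu_i}\int_0^T\E\Big(\int_{(-\infty,0]}\phi_i(t-s)\widetilde N(\dd s)\Big)^2\dd t\le C\int_0^\infty t\,\phi_i(t)^2\,\dd t\le C\rho_i^2\longrightarrow0 .
\]
Here we used $t\phi_i(t)\le\rho_i$. By Pinsker's inequality, the total variation between $P_i$ and $P_i'$ on $(0,T]$ tends to zero. Estimators may be projected onto the convex hull of the $\rho_i$, which has length $O(\delta)$. So we may replace $P_i$ by $P_i'$ and reveal the past to the statistician.

\emph{Local asymptotic normality.} We work under $P_0$. The process $X_i=\lambda_i-\lambda_0$ is the convolution of $\widetilde N$ with $\psi_{i,T}=(\delta/W)\psi_i(\cdot/W)$. By Proposition~\ref{prop:reduction}(b) and the Hausdorff--Young inequality,
\[
\|\psi_{i,T}\|_2^2=\|\psi_i\|^2/T,\qquad \sup_\omega|\widehat\psi_{i,T}(\ii\omega)|\le C\delta,\qquad \|\psi_{i,T}\|_4^4\le C/(T^2W).
\]
Since $f\to\lb$ uniformly, $T\,\E X_iX_j=\lb\langle\psi_i,\psi_j\rangle+o(1)$. Let $X$ be a fixed linear combination of the $X_i$, with filter $\psi$. By~\eqref{eq:cummeasure} and H\"older's inequality,
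\begin{align*}
\E X^4&\le3f_0^2\|\psi\|_2^4+\mm_4\|\psi\|_4^4=O(T^{-2}),\\
\Var\int_0^TX^2\dd t&\le T\Big(2f_0^2\sup_\omega|\widehat\psi(\ii\omega)|^2\,\|\psi\|_2^2+\mm_4\|\psi\|_2^4\Big)=O(\delta^2+T^{-1}).
\end{align*}
Moreover $\lambda_0\ge\mu_-$ and $\Var\,\lambda_0\le f_0\rho_0\phi_0(0)\to0$. With $Z_i=X_i/\lambda_0$ it follows that
\[
\int_0^TZ_iZ_j\lambda_0\,\dd t\to\lim\langle\psi_i,\psi_j\rangle\ \text{ in probability},\qquad \E\int_0^T(|Z_i|^3+Z_i^4)\lambda_0\,\dd t\to0 .
\]
By the second limit, with probability tending to one no event occurs at a time when $|Z_i|>1/2$. It also shows that $\int|Z_i|^3\dd N$ and $\int Z_i^2(\dd N-\lambda_0\dd t)$ are $o_P(1)$. Expanding the logarithm gives
\[
\log\frac{\dd P_i'}{\dd P_0}=\int_0^T\log(1+Z_i)\,\dd N-\int_0^TZ_i\lambda_0\,\dd t=\int_0^TZ_i\,(\dd N-\lambda_0\dd t)-\tfrac12\|\psi_i\|^2+o_P(1).
\]
The same two limits are the bracket condition and a Lyapunov condition in the martingale central limit theorem \citep{Rebolledo1980}. The likelihood ratios thus converge to those of the limit experiment in Proposition~\ref{prop:reduction}(b). This proves~\eqref{eq:lower}.

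\subsection{Quadratic statistics}

Let $V_w=\lb+2\int_0^wc=f_0\PP(|S-S'|\le w)$, which increases to $f_0$. Throughout, $\mu\in[\mu_-,\mu_+]$.

\begin{lemma}[Stochastic error]\label{lem:quad}
\begin{enumerate}
\item[(a)] If $1/\eps\le w\le T$, then $\|\widehat V_w-V_w\|_2\le Cf_0\sqrt{w/T}$, with $C$ depending only on $\mu_-$.
\item[(b)] If $\rho\le\rho_+<1$, $p$ is even and $2\le p\le4\min(w,T/w)$, then $\|\widehat V_w-V_w\|_p\le C\sqrt{pw/T}$, with $C$ depending only on $\mu_\pm$ and $\rho_+$.
\item[(c)] Consider a sequence in $\CH$ with $\rho$ bounded away from one, and let $w\to\infty$ and $w/T\to0$. Let $k_0,\dots,k_d$ be bounded in $L^1\cap L^\infty$ and convergent in $L^2$. Then the variables
\[
f_0^{-1}\sqrt{T/w}\,\Big(\widehat Q_w(k_l)-\int_0^\infty k_l(u/w)\,c(u)\,\dd u\Big)
\]
are asymptotically jointly normal, with mean zero and covariances $\lim\langle k_l,k_m\rangle$.
\end{enumerate}
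\end{lemma}

\begin{proof}
Normalise so that $\|k\|_1\le1$ and $|k|\le1$, and extend $k$ by zero on $(-\infty,0]$. Let $Q$ be $\widehat Q_w(k)$ with $\widetilde N$ in place of $\widehat N$. Let $b_p=\sup_{|\chi|\le1}\|T^{-1}\int_0^T\chi\,\dd\widetilde N\|_p$. Expanding $\widehat N=\widetilde N-(\hat\lambda-\lb)\dd t$ gives
\[
\|\widehat Q_w(k)-Q\|_p\le3w\,b_{2p}^2 .
\]
The $j$th cumulant of $\int_0^T\chi\,\dd\widetilde N$ is at most $T\mm_j$ in absolute value, so $b_4^4\le3f_0^2/T^2+\mm_4/T^3$. Next, $\E Q=\int k(u/w)(1-u/T)_+c(u)\dd u$. The function $c$ is non-increasing (Lemma~\ref{lem:spectral} below), so $uc(u)\le f_0$ and
\[
\Big|\E Q-\int k(u/w)c(u)\,\dd u\Big|\le f_0w/T .
\]

By the formula of \citet{LeonovShiryaev1959}, $\cum_j(TQ)$ is a sum over the partitions of the $2j$ integration variables that have no singletons and connect the $j$ pairs. Each block is integrated against the cumulant measure of its size. For a partition with $b\le j$ blocks, choose $b-1$ pairs that join the blocks into a tree, and bound the other factors $k$ by one. Integrate the leaves successively with~\eqref{eq:cummeasure}. Each leaf gives a factor $w$ and the root gives a factor $T$. Hence
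\begin{equation}\label{eq:cumbound}
|\cum_j(TQ)|\le T\sum_{\text{partitions}}w^{b-1}\prod_{\text{blocks}}\mm_{|\text{block}|}.
\end{equation}

(a) For $j=2$ this reads $\Var\,Q\le(2wf_0^2+\mm_4)/T$. We have $\mm_4\le15f_0^2/(\mu\eps)\le Cwf_0^2$ and $\Var\,\hat\lambda\le f_0/T\le Cf_0^2/T$. Collecting the bounds above proves (a).

(b) The sum of $\prod|\text{block}|!$ over partitions of $2j$ elements into $b$ blocks equals $\binom{2j-1}{b-1}(2j)!/b!\le16^jj!\,j^{j-b}$. For $2\le j\le p\le4w$, the bounds $\mm_i\le i!\,C^i$ and~\eqref{eq:cumbound} give $|\cum_j(TQ)|\le(T/w)\,j!\,(C_1w)^j$. The $p$th central moment is $p!$ times the coefficient of $x^p$ in $\exp\sum_{j=2}^p\cum_jx^j/j!$. It is therefore at most $p!\,x^{-p}\exp(2C_1^2Twx^2)$ for $0<x\le1/(2C_1w)$. The choice $x=\sqrt{p/(Tw)}/(4C_1)$ yields $\|Q-\E Q\|_p\le C\sqrt{pw/T}$. The same argument gives $b_{2p}\le C\sqrt{p/T}$, and (b) follows.

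(c) The centring errors are $O_P(w/T)$. By~\eqref{eq:cumbound}, the $j$th cumulant of $\sqrt{T/w}\,Q$ is $O((w/T)^{j/2-1})$, which tends to zero for $j\ge3$. In the variance, the block of size four contributes $O(1/w)$. The two pairings contribute
\[
f_0^2\,\E\int k(u)\big\{k(u+\xi/w)+k(-u+\xi/w)\big\}\,J(u)\,\dd u .
\]
Here $\xi$ is the difference of two independent copies of $S-S'$, and $J(u)\in[0,1]$ is the fraction of starting times for which all four variables lie in $[0,T]$. The variable $S$ is a sum of a geometric number of delays with bounded mean number. The probability that one of them exceeds $xw$ is at most $\Lambda(xw)/\eps$, which tends to zero for each $x>0$. Hence $\xi/w\to0$ and $J(u)\to1$ in probability. Translation is continuous in $L^2$ and $k(u)k(-u)=0$, so the display is $f_0^2(\|k\|^2+o(1))$. Apply this to linear combinations of the $k_l$ and conclude by the method of cumulants.
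\end{proof}

\begin{lemma}[Truncation bias]\label{lem:bias}
Let $\tau=\tau(W)$, where $W>0$ is arbitrary. If $w\ge6W/\eps$, then $0\le(\lb/V_w)^{1/2}-\eps\le\tau+4\tau^2$.
\end{lemma}

\begin{proof}
We have $\eps\le(\lb/V_w)^{1/2}\le\min\{1,\eps/\PP(S\le w)\}$. The cases $\tau=0$ and $\tau>1/2$ are trivial, so assume $0<\tau\le1/2$. Put $\ell=W^{-1}\log(1/\tau)$, $\eps'=\eps+\tau\le1$ and $\theta=\eps'\ell/3$. H\"older's inequality, applied to $\tau(t)=\int e^{-rt}\nu(\dd r)$, gives $\tau(t)\le e^{-\ell t}$ for $t\le W$. The truncated kernel $\phi_W=\phi\mathbf 1_{(0,W]}$ has mass $1-\eps'$, and
\[
\int(e^{\theta t}-1)\phi_W(t)\,\dd t\le\theta\int_0^We^{\theta t}\tau(t)\,\dd t\le\frac\theta{\ell-\theta}\le\frac{\eps'}2 .
\]
So the measure $\sum_{n\ge0}\phi_W^{*n}$ has mass $1/\eps'$ and integrates $e^{\theta t}$ to at most $2/\eps'$. Since $e^{-\theta w}\le\tau^2$, Markov's inequality gives $\PP(S\le w)\ge(\eps/\eps')(1-2\tau^2)$. Finally, $\eps'/(1-2\tau^2)\le\eps'+4\tau^2$.
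\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Here $W\ge1$ is arbitrary. Write $\tilde\eps=1-\tilde\rho_W$ and $x=\hat\lambda/\lb$, so that $\Var\,x\le1/(\mu\eps T)$. The distance in the theorem is at most $|\tilde\eps-\eps|$, and $|\tilde\eps-\eps|\le C\eps$ when $x\ge1/2$. The event $\{x>2\}$ therefore contributes at most $C\eps/T$ to the mean square.

On $\{1/2\le x\le2\}$, $\hat w$ takes one of at most three deterministic values $w$, all in $[6W/\eps,CW/\eps]$. If one of them exceeds $T$, then $\eps\le C\sqrt{\eps W/T}$ and nothing more is needed on this event. Otherwise put $y=\widehat V_{\hat w}/f_0$ and write
\[
\tilde\eps/\eps=\min\Big\{1/\eps,\ 2\mu_+/(\mu x),\ \big(x/\max(y,0)\big)^{1/2}\Big\}.
\]
This function of $(x,y)$ is Lipschitz on $[1/2,2]\times\R$, with a constant depending only on $\mu_+/\mu_-$. By Lemma~\ref{lem:bias}, its value at $(1,V_w/f_0)$ lies in $[1,1+(\tau+4\tau^2)/\eps]$. By Lemma~\ref{lem:quad}(a), this event contributes at most $C\eps^2W/(\eps T)$ to the mean square.

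On $\{x<1/2\}$, the variable $X=\min\{1,\mu/(2\hat\lambda)\}$ satisfies $X\ge\eps$ and $|\tilde\eps-\eps|\le CX$. For $t\in[\eps,1]$, pruning the clusters produces a Hawkes process $N_t\le N$ with baseline $\mu$ and branching ratio $1-t$. Its count on $(0,T]$ is a non-negative compound Poisson variable with mean $\mu T/t$ and variance at most $\mu T/t^3$. The lower tail of such a variable is sub-Gaussian with its own variance, because $e^{-y}\le1-y+y^2/2$ for $y\ge0$. Hence
\[
\PP(X\ge t)\le\PP\big(N_t((0,T])\le\mu T/(2t)\big)\le e^{-\mu tT/8}.
\]
It follows that $\E[X^2;X\ge\eps]\le\int_0^12te^{-\mu tT/8}\dd t\le C/T^2$. \qed

\subsection{The relaxation measure of the covariance}

\begin{lemma}\label{lem:spectral}
There is a finite measure $\nu_c\ge0$ with $c=\lb\,\phi_{\nu_c}$. If $\eps\ge\eps_0>0$, then the following hold.
\begin{enumerate}
\item[(a)] For $\theta<1$ and all $R>0$, $\nu_c((0,\theta\eps R])\le C(\theta,\eps_0)\,\nu((0,R])$.
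\item[(b)] Suppose that along a sequence $\delta\to0$ and $\nu((0,X/w])=O(\delta)$ for each fixed $X$. Then, for every continuous $\chi$ with compact support in $[0,\infty)$,
\[
\int\chi(rw)\,(\eps^3\nu_c-\nu)(\dd r)=o(\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $1-\widehat\phi(z)=\eps+\int z(r+z)^{-1}\nu(\dd r)$ is a complete Bernstein function. Its reciprocal $G$ is therefore a Stieltjes function \citep[Theorem~7.3]{SSV2012}. Since $G(0)=1/\eps$ and $G(\infty)=1$,
\[
G(z)=1+\int\frac r{r+z}\,\varpi(\dd r),\qquad z\notin(-\infty,0],
\]
for a measure $\varpi\ge0$ of mass $\rho/\eps$. Thus $\Psi=\phi_\varpi$, and~\eqref{eq:cov} gives $\nu_c(\dd r)=G(r)\varpi(\dd r)$, where $1\le G(r)\le1/\eps$.

Split $\phi=\phi_{\rm s}+\phi_{\rm f}$ according to the rates $r\le R$ and $r>R$. Let $m=\nu((0,R])$ and $G_{\rm f}=1/(1-\widehat\phi_{\rm f})$, so that $G-G_{\rm f}=\widehat\phi_{\rm s}GG_{\rm f}$. Let $x\le\theta'\eps R$ with $\theta'<1$. On $|z|\le x$ we have $|\widehat\phi_{\rm f}(z)|\le\rho/(1-\theta'\eps)$. Hence $G_{\rm f}$ is analytic there and bounded by $1/((1-\theta')\eps_0)$.

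For a polynomial $p_1$ put $p(r)=(1-r/x)^2p_1(r/x)$ and
\[
\mathcal L(U)=p(0)U(0)-\frac1{2\pi\ii}\oint_{|z|=x}U(z)\,p(-z)\,\frac{\dd z}z .
\]
By the residue theorem, $\mathcal L$ vanishes on functions analytic in the closed disc and maps $r/(r+z)$ to $p(r)\mathbf 1\{r<x\}$. On the circle, $|r+z|\ge(r+x)|x+z|/(2x)$. Consequently
\[
\Big|\frac r{r+z}\Big|\le\frac{2x}{|x+z|},\qquad |\widehat\phi_{\rm s}(z)|\le\frac{2mx}{|x+z|},\qquad |G(z)|\le\frac{2x}{\eps|x+z|}.
\]
The double zero of $p(-z)$ at $z=-x$ absorbs two such factors. Fubini's theorem therefore applies and gives
\begin{equation}\label{eq:contour}
\int_{(0,x)}p\,\dd\varpi=\mathcal L(\widehat\phi_{\rm s}GG_{\rm f}),\qquad \int_{(0,x)}p\,\dd\nu=\mathcal L(\widehat\phi_{\rm s}),
\end{equation}
with integrands $\widehat\phi_{\rm s}GG_{\rm f}\,p(-z)$ and $\widehat\phi_{\rm s}\,p(-z)$ bounded by $Cm$. Taking $p_1=1$, $\theta'=(1+\theta)/2$ and $x=\theta'\eps R$ proves (a).

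For (b) take $x=X/w$ and $R=2x/\eps_0$, so that $m=O(\delta)$. For fixed $z\notin(-\infty,0)$, the hypothesis gives
\[
\widehat\phi(z/w)-\rho=-\int\frac z{rw+z}\,\nu(\dd r)\to0,\qquad \widehat\phi_{\rm s}(z/w)\to0 .
\]
So $\eps G(z/w)$ and $\eps G_{\rm f}(z/w)$ tend to one. Dominated convergence in~\eqref{eq:contour} yields $\int_{(0,x)}p\,\dd(\eps^2\varpi-\nu)=o(\delta)$. Both measures have mass $O(\delta)$ on $(0,x)$ by (a). By Weierstrass's theorem we may therefore replace $p(r)$ by $\chi(rw)$, for any continuous $\chi$ supported in $[0,X)$. Finally, $\eps G(r)\to1$ uniformly for $0<r\le x$, by monotonicity.
\end{proof}

\subsection{The upper bound and the proof of Theorem~\ref{thm:main}}

We show that along the subsequence of Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:upper}
\limsup\mathcal R_T(\CH)/\delta\le g+3\sqrt\eta .
\end{equation}
We construct one estimator for each small range of $\eps$ and combine them with the pilot $\tilde\rho=\tilde\rho_W$. Write $\tilde\eps=1-\tilde\rho$. By Theorem~\ref{thm:explicit}, $\|\tilde\rho-\rho\|_2\le C\delta$ on $\CH$.

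\emph{Near criticality.} For $K\ge2$ and $0<s\le1$, \eqref{eq:h} gives $\Lambda(KW)/\delta\le h(s)+2e^{-(K-1)s}$. Inequality~\eqref{eq:lecam}, applied to $0$ and $h(s)\Delta_s$, gives $\G_1(h)\ge h(s)/2-C\sqrt s$. So we can fix $K$ with $\Lambda(KW)/(2\delta)\le\G_1(h)+\eta$ for all $T$. By Theorem~\ref{thm:explicit}, the estimator $\rho_0^*=\tilde\rho_{KW}+\Lambda(KW)/2$ satisfies
\[
\E|\rho_0^*-\rho|/\delta\le\G_1(h)+\eta+C\sqrt{K\eps}+o(1).
\]
By Proposition~\ref{prop:reduction}(a), there is a fixed $\eps_0\in(0,1/4)$ such that this is at most $g+3\sqrt\eta+o(1)$ whenever $\eps\le3\eps_0$.

\emph{Away from criticality.} Since $F$ is Lipschitz, there is $\varsigma>0$ such that Proposition~\ref{prop:reduction}(a) holds with $g+3\sqrt\eta$ when the noise is multiplied by any number in $[1,1+\varsigma]$. Take a continuous partition of unity $\chi_0,\dots,\chi_n$ on $[0,1]$ with $\chi_0$ supported in $[0,2\eps_0]$. For $j\ge1$, let $\chi_j$ be supported in a subinterval of $[\eps_0,1]$ so short that, for some $\kappa_j>0$, $1<\eps/\sqrt{\kappa_j}\le1+\varsigma$ throughout its support. With $w=W/\kappa_j$ put
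\[
\rho_j^*=1-\Big(\frac{\hat\lambda}{\hat\lambda+2\widehat Q_w(k_0)}\Big)^{1/2}+\delta\,F\Big(\frac{\tilde\eps^{\,3}\widehat Q_w(k_1)}{\delta\hat\lambda},\dots,\frac{\tilde\eps^{\,3}\widehat Q_w(k_d)}{\delta\hat\lambda}\Big),
\]
and set $\rho_j^*=0$ where this is undefined.

Consider a sequence in $\CH$ along which $\eps$ converges to a point in the support of $\chi_j$. Let $\nu'$ and $\nu_c'$ be the images of $\nu/\delta$ and $\eps^3\nu_c/\delta$ under $r\mapsto rw$. Then $\nu'\in\M_h$ because $\kappa_j<1$. Eventually $\kappa_j\le\theta\eps$ for some $\theta<1$, so Lemma~\ref{lem:spectral}(a) gives $\nu_c'((0,s])\le Ch(s)$. By~\eqref{eq:logmass} and the bound on $\Xi_l$, the integrals of $|\Xi_l|$ over $[x,\infty)$ against $\nu'$ and $\nu_c'$ are bounded, and they tend to zero as $x\to\infty$, uniformly in $T$. Lemma~\ref{lem:spectral}(b) and equicontinuity then give
\[
\int\Xi_l\,\dd\nu_c'=\int\Xi_l\,\dd\nu'+o(1),\qquad 0\le l\le d .
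\]
Now apply Lemma~\ref{lem:quad}(c) and~\eqref{eq:pairing}, noting that $\eps^3f_0\sqrt{w/T}/(\delta\lb)=\eps/\sqrt{\kappa_j}$. Along a further subsequence, the vector
\[
\frac{\eps^3}{\delta\lb}\Big(\widehat Q_w(k_0)-\int_0^\infty c,\ \widehat Q_w(k_1),\dots,\widehat Q_w(k_d)\Big)
\]
has the same limit law as $(Y(k_0)-\rho(\nu'),Y(k_1),\dots,Y(k_d))$ in the Gaussian model with parameter $\nu'$ and noise level $\lim\eps/\sqrt{\kappa_j}$.

At $y=\int_0^\infty c$, the function $y\mapsto1-\{\lb/(\lb+2y)\}^{1/2}$ has value $\rho$ and derivative $\eps^3/\lb$. Also $\hat\lambda-\lb=O_P(T^{-1/2})=o_P(\delta)$. By the delta method, $(\rho_j^*-\rho)/\delta$ has the same limit law as the error of the Gaussian estimator. The mean absolute value of this law is at most $g+3\sqrt\eta$.

\emph{Combination.} Let $\rho^*=\sum_j\chi_j(\tilde\eps)\rho_j^*$. For a constant $L$, let $\hat\rho$ be the projection of $\rho^*$ onto $[\tilde\rho-L\delta,\tilde\rho+L\delta]$. Then
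\[
|\hat\rho-\rho|\le\min\{|\rho^*-\rho|,2L\delta\}+2|\tilde\rho-\rho|\,\mathbf 1\{|\tilde\rho-\rho|>L\delta\},
\]
and the last term has mean at most $C\delta/L$. Take any sequence in $\CH$ and pass to a subsequence along which $\eps\to\eps_\infty$. Then $\chi_j(\tilde\eps)\to\chi_j(\eps_\infty)$ in probability. If $\eps_\infty$ is outside the support of $\chi_j$, then $\chi_j(\tilde\eps)=0$ with probability tending to one. For the other $j$, the variables $(\rho_j^*-\rho)/\delta$ converge jointly along a further subsequence, and each limit has mean absolute value at most $g+3\sqrt\eta$. The same bound holds for their convex combination. Hence $\limsup\E|\hat\rho-\rho|/\delta\le g+3\sqrt\eta+C/L$. Letting $L\to\infty$ proves~\eqref{eq:upper}.

\emph{Conclusion.} By~\eqref{eq:lower}, \eqref{eq:upper} and Proposition~\ref{prop:reduction}(a), all limit points of $\mathcal R_T(\CH)/\delta$ and of $\G_T(H)/\delta$ along the subsequence lie in $[(g-\eta)/(1+\eta),\,g+3\sqrt\eta]$. Since $\G_T(H)/\delta\le0.9$, we have $g\le2$, so this interval has length at most $6\sqrt\eta$. Both $\eta$ and the original sequence were arbitrary. Therefore $\mathcal R_T(\CH)-\G_T(H)=o(\delta)$, and~\eqref{eq:main} follows from $\G_T(H)\ge\delta/11$. \qed

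\subsection{Proofs of the corollaries}

\parhead{Proof of Corollary~\ref{cor:rv}.} Apply~\eqref{eq:scaling} with $W=1/r_T$ and $\delta=(Tr_T)^{-1/2}\sim H(r_T)$. The rescaled envelopes $h_T$ converge pointwise to $h_\infty(s)=s^\gamma$, and $h_T(s)\le C(1+s)^{\gamma+1}$ by Potter's bounds. We must show that $\G_1(h_T)\to\G_1(h_\infty)$.

Let $\G^\eta(h)$ be the minimax risk over $\{e^{-\eta s}\nu:\nu\in\M_h\}\subset\M_h$. The kernel of $e^{-\eta s}\nu$ is $\phi_\nu(\cdot+\eta)$, and $Y(\mathbf 1_{(0,\eta]})$ estimates the remaining mass with variance $\eta$. Hence $\G^\eta\le\G_1\le\G^\eta+\sqrt\eta$.

A measure in one of $\M_{h_T}$, $\M_{h_\infty}$ can be moved into the other by capping its distribution function at the other envelope and truncating at an arbitrarily large rate. Capping changes the distribution function by at most $|h_T-h_\infty|$. By integration by parts, the two sets of pairs $(\phi_{e^{-\eta s}\nu},\rho(e^{-\eta s}\nu))$ are within Hausdorff distance
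\[
C\int_0^\infty(s^{-1/2}+s^{1/2})\,e^{-\eta s}\,|h_T(s)-h_\infty(s)|\,\dd s\longrightarrow0 .
\]
Their targets are uniformly bounded, so $\G^\eta(h_T)\to\G^\eta(h_\infty)$. Now let $\eta\to0$.

The bounds on $K_\gamma$ follow from Section~\ref{sec:order} with $\Lambda(W)=\Gamma(1+\gamma)W^{-\gamma}$. For $\gamma=0$ the constant estimator $\frac12$ has risk at most $\frac12$. Inequality~\eqref{eq:lecam}, applied to $0$ and $\Delta_s$ with $s\to0$, shows that this is optimal. \qed

\parhead{Proof of Corollary~\ref{cor:light}.} For every envelope,
\[
\sup_rH(r)e^{-rW}\le\Lambda(W)\le2\sup_rH(r)e^{-rW/2}.
\]
In case (a) this gives $\log(1/\Lambda(W))\asymp W^{\beta/(\beta+1)}$. Hence $W_T\asymp(\log T)^{1+1/\beta}$, which proves the claim.

In case (b), $\log(1/\Lambda(W))\sim r_0W$, so $W_T\sim\log T/(2r_0)$. It suffices to show that $\G_1(h)\to2/\pi$. Put $s_0=r_0W$ and $L=\log(1/\delta)\sim s_0$. Then $h=0$ on $(0,s_0)$ and $h\le e^L$.

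For the upper bound let $L'=(1+\eta)L$ and
\[
E(z)=\cosh\Big(\frac{2L'}\pi\arccos\frac z{s_0}\Big)\Big/\cosh L' .
\]
Since $\cosh$ is even, $E$ is analytic off $(-\infty,-s_0]$. It satisfies $E(0)=1$, $|E|\le1$ in the right half-plane, and $|E|\le1/\cosh L'$ on $[s_0,\infty)$. Moreover $E(\ii\omega)=\cos y-\ii\tanh(L')\sin y$, where $y=(2L'/\pi)\,\mathrm{arsinh}(\omega/s_0)$. Here $y\to b\omega$ with $b=2(1+\eta)/\pi$, and $|y|\le C|\omega|$. Define $k\in L^2$ by $\widehat k=(1-E)/z$. Plancherel's identity and dominated convergence give $\|k\|^2\to b$. The bias of $Y(k)$ is at most $e^L/\cosh L'\to0$. Thus $\limsup\G_1(h)\le\sqrt{2b/\pi}$, which tends to $2/\pi$ as $\eta\to0$.

For the lower bound use the Blaschke product of Proposition~\ref{prop:reduction}. On $[s_*,\infty)$, where $s_*=(1+\eta)s_0$, we have $h\ge H((1+\eta)r_0)e^L$. By~\eqref{eq:fekete}, the function $-\log|B(z)|+\eta\,\mathrm{Re}\,z$ is at least $L-C$ there. It is non-negative and superharmonic in the right half-plane. Comparing it with the harmonic measure of $[s_*,\infty)$ gives
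\[
-\log|B(z)|+\eta\,\mathrm{Re}\,z\ge(L-C)\,\frac2\pi\,\mathrm{Re}\arcsin(z/s_*).
\]
Divide by $z>0$, let $z\to0$ and then let $T\to\infty$. This yields $a+\eta\ge2/(\pi(1+\eta))$. By~\eqref{eq:g}, $g\ge\sqrt{2a/\pi}$. Now use~\eqref{eq:lower} and let $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

(a) For $w$ in the grid, apply Lemma~\ref{lem:quad}(b) with $p=2\lceil\log(ew)\rceil$. It gives $\|\widehat V_w-V_w\|_p\le C_1\sigma_w$. With $C_0=eC_1$,
\[
\E\big(|\widehat V_w-V_w|-C_0\sigma_w\big)_+\le C_1\sigma_we^{1-p}\le C_1\sigma_w/w^2 .
\]
These bounds sum to $O(T^{-1/2})$ over the grid. Since $V_w\le f_0$ for all $w$, we get $\E(\widehat V-f_0)_+\le CT^{-1/2}$.

Given $W\ge1$, let $w$ be the smallest power of two that is at least $6W/(1-\rho_+)$. Then $\sigma_w\le C\sigma_W$. If $\sigma_w>1$ the claim is trivial, because $\hat\rho_{\rm ad}$ is bounded. Otherwise $\widehat V\ge\widehat V_w-C_0\sigma_w$, and Lemma~\ref{lem:bias} gives $f_0-V_w\le C\tau(W)$. Hence $\E(f_0-\widehat V)_+\le C(\tau(W)+\sigma_W)$. Finally, $\E|\hat\lambda-\lb|\le CT^{-1/2}$, and $(\lambda,v)\mapsto1-\sqrt{\lambda/v}$ is Lipschitz on the square onto which we project. That square contains $(\lb,f_0)$.

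(b) We follow the constrained-risk argument of \citet[Theorem~3.14]{HM2026a}, which goes back to \citet{Lepski1990} and \citet{BrownLow1996}. Let $P_0$ be the Poisson law, with rate $\lb$. Let $P_1$ have $\nu=m\Delta_r$ with $m=H(r)$, and the same mean. Then $P_1\in\CH$ for small $r$. As $P_0$ has no memory, the divergence on $(0,T]$ satisfies
\[
\KL(P_1\|P_0)\le T\,\Var_1(\lambda)/\lb\le Tm^2r/\{2(1-m)^2\}.
\]
Put $b'=b-\gamma/(2\gamma+1)>0$, and choose $r$ with $Tm^2r\sim\frac14b'\log T$. Then $m\asymp(\log T/T)^{\gamma/(2\gamma+1)}$. The event $\mathcal E=\{\hat\rho\ge m/2\}$ has $P_0(\mathcal E)=O(T^{-b'})$ by Markov's inequality. By data processing, $P_1(\mathcal E)\log(1/P_0(\mathcal E))\le\KL(P_1\|P_0)+\log2$. So $P_1(\mathcal E)\le1/2$ for large $T$, and the risk under $P_1$ is at least $m/4$. \qed

\section{Discussion}\label{sec:discussion}

\parhead{Where the worst case lies.} The least favourable processes in Section~\ref{sec:lower} are nearly Poisson. Approaching criticality with a fixed baseline does not increase the absolute error: the bias in Theorem~\ref{thm:explicit} is still governed by the tail of the kernel, while the stochastic error shrinks. The regime of \citet{HM2026b}, where the baseline tends to zero and the loss is relative, is not covered here.

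\parhead{Constants.} For $\gamma>0$, the constant $K_\gamma$ is the value of a Gaussian problem free of parameters other than $\gamma$, and we have no closed form for it. The estimators that approach the exact constant are obtained by compactness. The explicit estimator of Theorem~\ref{thm:explicit} is only shown to have the optimal order.

\parhead{Open problems.} Theorem~\ref{thm:main} concerns the whole class. Near a fixed non-Poisson process we expect the exact local constant to involve $\E[1/\lambda(0)]$ and to require likelihood weighting. The price of adaptation is determined here for power-law envelopes. For lighter ones, such as those of Corollary~\ref{cor:light}, we do not know whether the logarithm in Theorem~\ref{thm:adapt}(a) is needed.

\end{document}
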